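\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\tprod}{{\textstyle\prod}}

\begin{document}

\title[Bounded meromorphic functions on polydiscs]{Bounded meromorphic functions \\ on polydiscs of any dimension}
\author{Claude}
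\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which meromorphic germs are bounded on the $n$-disc near a point of the torus, for every $n$ and every polar set. The 2-variable product formula of Bickel--Knese--Pascoe--Sola and Koll\'ar stays true once a discriminant is blown up to normal crossings. It fails badly without the blow-ups: in 3 variables, the bounded functions with a given polar set can form a non-Noetherian ring. We also prove the product formula for the ball in $\CC^2$, a case left open by Knese, Pascoe and Sola.
\end{abstract}

\maketitle

This note answers the following question for every $n$. Let $\Psi$ be meromorphic near the closed polydisc $\overline{\DD}^n\subset\CC^n$ and holomorphic on $\DD^n$. When is $\Psi$ bounded on $\DD^n$?

By the maximum principle, only the points of the torus matter. A Cayley transform moves such a point to the origin and turns $\DD^n$ into $\HH^n$, where $\HH$ is the upper half-plane. As in \cite{kol}, the subscript `loc' means intersection with a small enough neighborhood of the origin. So we have a germ $\Phi=f/g$, with $f,g\in\CC\{z_1,\dots,z_n\}$ and $g(0)=0$. Call $g$ {\it stable} if it has no zeros on $\HH^n_\loc$. The $f$ for which $f/g$ is bounded on $\HH^n_\loc$ then form the ideal $\cI^\infty(g)$ of {\it admissible numerators}.

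For $n=2$, Bickel, Knese, Pascoe and Sola \cite{bkps} found the Puiseux factors of $g$, built a product of ideals from them, and conjectured that it equals $\cI^\infty(g)$. Koll\'ar \cite{kol} proved this, and Knese \cite{kne} gave a second proof. For $n\geq 3$, the ideal is described in \cite{bkps2} when all first partials of $g$ are nonzero at the origin. We know of no earlier description that allows $(g=0)$ to be singular. Theorem~\ref{main.thm} treats all $g$.

We write $\bar g(z):=\overline{g(\bar z)}$. Further, $a\lesssim b$ means that $a\leq Cb$ for some constant $C$ near the point under consideration, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\begin{say}[Puiseux factors in several variables]\label{setup.say}
Let $g$ be stable and set $d:=n-1$. Choose real linear coordinates $(x,w)=(x_1,\dots,x_d,w)$ such that the vector $\ee:=\partial/\partial w$ lies in $\RR^n_{\geq 0}$ and $g(0,w)\not\equiv 0$. For instance, $\ee=(1,\dots,1)$ always works. After dropping a unit, $g$ is a Weierstrass polynomial in $w$, of degree $m$ say. By Hurwitz's theorem,
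\begin{equation*}
g(x,w)\neq 0\quad\text{for } x\in\RR^d_\loc,\ w\in\HH.
\tag{\ref{setup.say}.1}
\end{equation*}

Assume that $g,\bar g$ have no common factors, so $R:=\Res_w(\bar g,g)\not\equiv 0$. Let $\Delta\in\RR\{x\}$ be the discriminant of the square-free part of $g\bar g$. By \cite{hir}, there is a proper, surjective composite of real analytic blow-ups
$$
\pi:X\to\RR^d_\loc
$$
such that $X$ is smooth and $\pi^*\Delta$ defines a simple normal crossing divisor, with smooth components $E_k$. Fix a finite set $S\subset\pi^{-1}(0)$ that meets every connected component of every $E_k\cap\pi^{-1}(0)$. If $n=2$, we take $\pi$ to be the identity and $S=\{0\}$. If $n=3$, only points of a real surface are blown up.

At $p\in\pi^{-1}(0)$, choose coordinates $u=(u_1,\dots,u_d)$ in which $\pi^*\Delta$ is a monomial times a unit. The Abhyankar--Jung theorem \cite{pr} says that a monic polynomial over $\CC\{u\}$ with such a discriminant has all its roots in $\CC\{v\}$, where $v_k^N=u_k$ for some $N$. Thus
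$$
\pi^*g=\tprod_{j=1}^m\bigl(w+\lambda_j(v)\bigr),\qquad \lambda_j\in\CC\{v\},\quad \lambda_j(0)=0.
$$
These are the {\it Puiseux factors} of $g$ at $p$. Each $\lambda_i-\bar\lambda_j$ divides $\pi^*\Delta$, hence is a monomial in $v$ times a unit.
\end{say}

\begin{thm}\label{denom.thm}
Let $g$ be as in Paragraph~\ref{setup.say}. At every $p\in\pi^{-1}(0)$, each Puiseux factor can be written as
\begin{equation*}
w+q_j(u)+\mu_j(u)\psi_j(v),
\tag{\ref{denom.thm}.1}
\end{equation*}
where $q_j\in\RR\{u\}$, $q_j(0)=0$, $\mu_j\neq 1$ is a monomial with even exponents, $\psi_j\in\CC\{v\}$ and $\Im\psi_j(0)>0$.

Conversely, let $g$ be a Weierstrass polynomial, coprime to $\bar g$, whose Puiseux factors have this form at every $p$. If the lowest degree homogeneous part of $g$ has no zeros on $\RR^n_{\geq0}\setminus\{0\}$, then $g$ is stable.
\end{thm}

For $n=2$ this is due to \cite{bkps}, and the last condition reads $q_j'(0)>0$. Kurdyka and Paunescu \cite{kp} used the Abhyankar--Jung theorem in a similar way for polynomials with only real roots.

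\begin{defn}\label{ideal.defn}
With the notation of Theorem~\ref{denom.thm}, put
\begin{align*}
\cI_p(g)&:=\tprod_{j=1}^m\bigl(w+q_j(u),\,\mu_j(u)\bigr)\subset\CC\{u,w\},\\
\cI(g)&:=\bigl\{f\in\CC\{x,w\}:\pi^*f\in\cI_p(g)\text{ for every }p\in S\bigr\}.
\end{align*}
\end{defn}

Our main result is the following. The case $n=2$ is \cite[Thm.3]{kol}.

\begin{thm}\label{main.thm}
Let $f,g\in\CC\{z_1,\dots,z_n\}$ be coprime, with $g(0)=0$. Then $f/g$ is bounded on $\HH^n_\loc$ iff
\begin{enumerate}
\item $g$ is stable and coprime to $\bar g$, and
\item $f\in\cI(g)$.
\end{enumerate}
\end{thm}

We deduce it from a list of equivalent conditions, the third of which needs neither blow-ups nor Puiseux series. Let $f_0$ be the remainder of $f$ under Weierstrass division by $g$. With new variables $\sigma,\tau$, set
$$
P(x;\sigma,\tau):=\Res_w\bigl(\bar g-\tau g,\ \sigma g-f_0\bigr)\in\CC\{x\}[\sigma,\tau].
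$$

\begin{thm}\label{equiv.thm}
For $g$ as in Paragraph~\ref{setup.say} and any $f\in\CC\{x,w\}$, the following are equivalent.
\begin{enumerate}
\item $f/g$ is bounded on $\HH^n_\loc$.
\item $|f|\lesssim|g|$ on $\RR^n_\loc$.
\item Every coefficient $c(x)$ of $P$ satisfies $|c|\lesssim|R|$ on $\RR^{n-1}_\loc$.
\item $\pi^*f\in\cI_p(g)$ for every $p\in\pi^{-1}(0)$.
\item $f\in\cI(g)$.
\end{enumerate}
\end{thm}

If $g=w+\lambda(x)$, then $P=(\lambda-\bar\lambda)\sigma-(1-\tau)f_0$, and (\ref{equiv.thm}.3) becomes $|f_0|\lesssim\Im\lambda$. This is the criterion of \cite{bkps2}, without their assumption on the partials.

\begin{exmp}\label{prod.exmp}
In 3 variables $x,y,z$, put $w=x+y+z$, $s=x^2+y^2$ and $\fm=(x,y)$. Consider
$$
g_1=w+is^2\quad\text{and}\quad g_2=w+s+is^2.
$$
We can take $\pi$ to be the blow-up of $0\in\RR^2$, and then $\pi^*s=u_1^2\cdot(\text{unit})$. Both $g_j$ are stable by Theorem~\ref{denom.thm}, and
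$$
\cI_p(g_1g_2)=(w,u_1^4)(w+s,u_1^4)=\bigl(w(w+s),\,u_1^4w,\,u_1^6\bigr).
$$
Dividing by $w(w+s)$ with remainder, we find that
$$
\cI(g_1g_2)=\bigl(w(w+s)\bigr)+w\fm^4+\fm^6.
$$
On the other hand, $\cI(g_1)=(w)+\fm^4$ and $\cI(g_2)=(w+s)+\fm^4$. Their product vanishes to order 8 on the complex line $w=y-ix=0$. Thus $x^6\in\cI(g_1g_2)$ is not even integral over $\cI(g_1)\cI(g_2)$.

(The 3-variable example in the arXiv version of \cite{kol} involves the ideals $(w,x^2+y^2)$ and $(w,x^2+2y^2)$. The corresponding ideals of admissible numerators are larger; both equal $(w)+\fm^2$.)
\end{exmp}

One might still hope for a formula without blow-ups that is at least compatible with powers of $g$. The bounded functions with poles along $(g=0)$ form a ring
$$
\cA(g):=\textstyle\bigcup_k\, g^{-k}\,\cI^\infty(g^k).
$$
For $n=2$ and $g$ as in (\ref{main.thm}.1) we have $\cI^\infty(g^k)=\cI^\infty(g)^k$, so $\cA(g)$ is finitely generated over $\CC\{z\}$. Nothing of the kind holds in any higher dimension.

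\begin{thm}\label{noeth.thm}
Let $n\geq3$. Put $w=z_1+\cdots+z_n$, $s=z_1^2+z_2^2$, $t=z_1^2z_2^2$ and
$$
g=w^2-s^4-2s^3t+is^5\bigl(w+s^2+st-s^4\bigr).
$$
Then $g$ is stable and $\cA(g)$ is not Noetherian.
\end{thm}

In particular, $\bigoplus_k\cI^\infty(g^k)$ is not finitely generated over $\CC\{z\}$. So there is no ideal $J$ such that $\cI^\infty(g^k)$ is the integral closure of $J^k$ for all $k$, since that would give a finitely generated algebra \cite[Sec.9.2]{sh}. The proof uses a non-torsion divisor class on a curve of arithmetic genus 1, an idea that goes back to Rees \cite{ree}. For related examples among rings of bounded polynomials on semialgebraic sets, see \cite{ps,mn}.

Our argument also applies to other domains. If $U\subset\CC^2$ has real analytic, strongly pseudoconvex boundary at the origin, then in suitable holomorphic coordinates
$$
U_\loc=(\varrho<0),\qquad \varrho=|x|^2-\Im y+O\bigl(|x|^3+|xy|+|y|^2\bigr).
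$$
Assume that the origin is the only zero of $g$ on $\overline U_\loc$. We show in Paragraph~\ref{ball.pf} that each Puiseux factor of $g$ has the form
$$
y+\lambda_j=y+q_j(x)+O(|x|^{m_j}),\qquad q_j\in\CC\{x\},
$$
where $m_j$ is the least exponent such that $\varrho(x,-\lambda_j)\gtrsim|x|^{m_j}$ for all determinations of $\lambda_j$, and that $m_j$ is an even integer.

\begin{thm}\label{ball.thm}
Let $U$ be as above and $f,g\in\CC\{x,y\}$ coprime, with $g(0)=0$. Then $f/g$ is bounded on $U_\loc$ iff
\begin{enumerate}
\item the origin is the only zero of $g$ on $\overline U_\loc$, and
\item $f\in\prod_j\bigl(y+q_j(x),\,x^{m_j}\bigr)$.
\end{enumerate}
\end{thm}

For the ball, Knese, Pascoe and Sola \cite{kps} described the Puiseux factors, proved this formula for locally irreducible $g$, and left the general case open. For higher dimensional balls see Remark~\ref{nball.rem}.

We start the proofs with the denominators. The following fact is used several times.
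\begin{itemize}
\item[$(*)$] If a convergent power series is $\lesssim$ a monomial for small positive values of the variables, then it is divisible by that monomial.
\end{itemize}

The next lemma is a standard argument from the theory of hyperbolic functions, compare \cite[Sec.8.7]{hor}.

\begin{lem}\label{cone.lem}
Let $g$ satisfy {\rm(\ref{setup.say}.1)}, with $\ee\in\RR^n_{\geq0}$. If the lowest degree homogeneous part of $g$ has no zeros on $\RR^n_{\geq0}\setminus\{0\}$, then $g$ is stable.
\end{lem}

\begin{proof}
Let $\Sigma$ be the simplex $\{b\in\RR^n_{\geq0}:\sum b_k=1\}$ and rescale so that $\ee\in\Sigma$. There is a small $r>0$ such that $g(\zeta b)\neq0$ for $|\zeta|=r$ and $b\in\Sigma$. So, for small $a\in\RR^n$ and small $\epsilon\geq0$, the function $\zeta\mapsto g(a+i\epsilon\ee+\zeta b)$ has no zeros on $|\zeta|=r$. If $\epsilon>0$, it has none on $[-r,r]$ either, by (\ref{setup.say}.1). The number of its zeros in the upper half-disc is then independent of $b$, and it is $0$ for $b=\ee$. By Hurwitz's theorem, there are no zeros in the open half-disc for $\epsilon=0$. The points $a+i\eta b$ with $0<\eta<r$ cover $\HH^n_\loc$.
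\end{proof}

\begin{say}[Proof of Theorem~\ref{denom.thm}]\label{denom.pf}
Fix $j$ and write $\lambda_j=\sum c_\alpha v^\alpha$. We know that $\lambda_j-\bar\lambda_j=v^\beta\cdot(\text{unit})$, with $\beta\neq0$. Thus $c_\beta$ is not real, and $c_\alpha$ is real unless $\alpha\geq\beta$ componentwise.

Let $\omega$ run through the $d$-tuples of $2N$th roots of unity. If $v$ is real, then so are the $(\omega_kv_k)^N$. Hence (\ref{setup.say}.1) gives
$$
h_\omega(v):=\Im\lambda_j(\omega v)=\tsum_\alpha\Im(c_\alpha\omega^\alpha)\,v^\alpha\geq0.
$$
The average of the $h_\omega$ is $\sum_{\alpha\in2N\ZZ^d}\Im(c_\alpha)v^\alpha$, which is divisible by $v^\beta$. Since the $h_\omega$ are nonnegative, each of them is divisible by $v^\beta$, by $(*)$.

So, if $\alpha\not\geq\beta$ and $c_\alpha\neq0$, then $\omega^\alpha$ is real for every $\omega$. This means that $\alpha\in N\ZZ^d$. Therefore $q_j:=\sum_{\alpha\not\geq\beta}c_\alpha v^\alpha$ is in $\RR\{u\}$. Next, the coefficient $\Im(c_\beta\omega^\beta)$ of $v^\beta$ in $h_\omega$ is $\geq0$ for every $\omega$, and $>0$ for $\omega=1$. Hence $\sum_\omega\omega^\beta\neq0$, that is, $\beta\in2N\ZZ^d$. This gives (\ref{denom.thm}.1), with $\mu_j=v^\beta$ and $\psi_j(0)=c_\beta$.

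Conversely, the factor (\ref{denom.thm}.1) does not vanish if $u$ is small and real and $w\in\HH$. Since $\pi$ is proper and surjective, (\ref{setup.say}.1) holds, and Lemma~\ref{cone.lem} applies. \qed
\medskip

We record two consequences. First, $\mu_j\geq0$ and $\Im\psi_j(0)>0$ imply that
\begin{equation*}
|\pi^*g|\asymp\tprod_j\bigl(|w+q_j|+\mu_j\bigr)\quad\text{for small real }(u,w).
\tag{\ref{denom.pf}.1}
\end{equation*}

{\it Claim \ref{denom.pf}.2.} Each ideal $(q_i-q_j,\mu_i,\mu_j)\subset\CC\{u\}$ is generated by a monomial.
\medskip

To see this, write
$$
q_i-q_j+\mu_i\psi_i-\mu_j\bar\psi_j=\lambda_i-\bar\lambda_j=v^\gamma\cdot(\text{unit}).
$$
For real $v$, the imaginary part of the left side is $\asymp\mu_i+\mu_j$. By $(*)$, $v^\gamma$ divides $\mu_i$ and $\mu_j$, hence also $q_i-q_j$. The 3 quotients cannot all vanish at the origin. So one of $q_i-q_j,\mu_i,\mu_j$ is $v^\gamma$ times a unit, and $v^\gamma$ is a monomial in $u$. \qed
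\end{say}

The next lemma takes the place of the theorem of Zariski used in \cite{kol}. For $d=1$, the substitutions in it are those of Knese's integrability test \cite{kne}.

\begin{lem}\label{prod.lem}
Let $q_1,\dots,q_m\in\CC\{u\}$ vanish at the origin, and let $\mu_1,\dots,\mu_m$ be nonconstant monomials. Assume that each $(q_i-q_j,\mu_i,\mu_j)$ is generated by a monomial $e_{ij}$. Then $f\in\CC\{u,w\}$ lies in $\prod_j(w+q_j,\mu_j)$ iff, for every $j$,
\begin{equation*}
\tprod_ie_{ij}\quad\text{divides}\quad f(u,-q_j+\mu_j\zeta)\quad\text{in }\CC\{u,\zeta\}.
\tag{\ref{prod.lem}.1}
\end{equation*}
\end{lem}

\begin{proof}
The substitution $w=-q_j+\mu_j\zeta$ maps $(w+q_i,\mu_i)$ into $(e_{ij})$, so the conditions are necessary.

For the converse we use induction on $m$, the case $m=0$ being trivial. Reindex so that $\mu_1$ has maximal degree. As the ring is local, $(e_{1j})$ is generated by one of $q_j-q_1,\mu_1,\mu_j$. If it is generated by $\mu_1$, then $\mu_1$ divides $\mu_j$, so $\mu_1=\mu_j$. Thus in all cases
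\begin{equation*}
(e_{1j})=(q_j-q_1,\mu_j),
\tag{\ref{prod.lem}.2}
\end{equation*}
and we can choose $\ell_j\in\{w+q_j,\mu_j\}$ such that $\ell_j(u,-q_1)$ generates $(e_{1j})$.

By (\ref{prod.lem}.1) with $j=1$ and $\zeta=0$, the series $f(u,-q_1)$ is divisible by $\prod_j\ell_j(u,-q_1)$. So there are $c\in\CC\{u\}$ and $f_1\in\CC\{u,w\}$ such that
$$
f=c\,\tprod_j\ell_j+(w+q_1)f_1.
$$
The first summand lies in the product ideal, hence the second one satisfies (\ref{prod.lem}.1). For $j>1$, the substitution turns $w+q_1$ into $e_{1j}\cdot(a+b\zeta)$, where $a,b\in\CC\{u\}$ and one of them is a unit by (\ref{prod.lem}.2). No $u_k$ divides $a+b\zeta$. Therefore $\prod_{i>1}e_{ij}$ divides $f_1(u,-q_j+\mu_j\zeta)$. By induction, $f_1\in\prod_{j>1}(w+q_j,\mu_j)$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{equiv.thm}; passing to real points]\label{real.pf}
We show that (\ref{equiv.thm}.1) $\Leftrightarrow$ (\ref{equiv.thm}.2) for every stable $g$. The implication $\Rightarrow$ holds by continuity.

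Assume that (\ref{equiv.thm}.2) holds but (\ref{equiv.thm}.1) fails. Apply the curve selection lemma \cite{loj} to the semianalytic set $\{(z,\epsilon)\in\HH^n\times\RR:|g(z)|^2<\epsilon^2|f(z)|^2\}$. We get a real analytic arc $a(t)+ib(t)$ that starts at the origin, lies in $\HH^n$ for $t>0$, and along which $|f/g|\to\infty$. The functions
$$
F(t,\zeta):=f\bigl(a(t)+\zeta b(t)\bigr)\quad\text{and}\quad G(t,\zeta):=g\bigl(a(t)+\zeta b(t)\bigr)
$$
are holomorphic for small $t$ and $|\zeta|<2$. Write $G=t^rG_1$ with $G_1(0,\zeta)\not\equiv0$. Since $G_1\neq0$ for $t>0$ and $\Im\zeta>0$, Hurwitz's theorem gives $G_1(0,i)\neq0$. For real $t,\zeta$ we have $|F|\lesssim|G|$, so $t^r$ divides $F$. Thus $F(t,i)/G(t,i)$ stays bounded as $t\to0$, a contradiction. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{equiv.thm}; resultants]\label{res.pf}
Fix a small real $x$ with $R(x)\neq0$. Then all roots of $g(x,\cdot)$ lie in the open lower half-plane. Put
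$$
M(x):=\sup_{w\in\RR}\bigl|f_0(x,w)/g(x,w)\bigr|.
$$
As $\deg_wf_0<m$, the quotient $f_0/g$ is uniformly bounded for $|w|\geq\epsilon$ once $x$ is small enough. So (\ref{equiv.thm}.2) says that $M$ is bounded near $0$.

Let $|\tau|=1$ and $\tau\neq1$. The roots $w_1,\dots,w_m$ of $\bar g-\tau g$ are real, since $|\bar g|\neq|g|$ off the real axis. As $\tau$ varies, they sweep out all but finitely many points of $\RR$. Using that $\Res_w(\bar g-\tau g,g)=R$, we get
$$
\frac{P(x;\sigma,\tau)}{R(x)}=\prod_{k=1}^m\Bigl(\sigma-\frac{f_0(x,w_k)}{g(x,w_k)}\Bigr).
$$
Let $K(x)$ be the largest absolute value of a coefficient of $P/R\in\CC[\sigma,\tau]$. Cauchy's estimate on $|\tau|=1$ gives the first of the inequalities
\begin{equation*}
K\leq(1+M)^m\quad\text{and}\quad M\leq1+(m+1)K.
\tag{\ref{res.pf}.1}
\end{equation*}
The second is the usual bound for the roots of a monic polynomial, since $\deg_\tau P\leq m$. The set $(R\neq0)$ is dense, so (\ref{equiv.thm}.2) $\Leftrightarrow$ (\ref{equiv.thm}.3). \qed
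\end{say}

\begin{say}[Proof of Theorem~\ref{equiv.thm}; end]\label{end.pf}
Since $\pi$ is proper and surjective, (\ref{equiv.thm}.2) holds iff, for every $p\in\pi^{-1}(0)$,
\begin{equation*}
|\pi^*f|\lesssim|\pi^*g|\quad\text{near }(p,0)\in X\times\RR.
\tag{\ref{end.pf}.1}
\end{equation*}
If $\pi^*f\in\cI_p(g)$, then (\ref{end.pf}.1) follows from (\ref{denom.pf}.1). Conversely, assume (\ref{end.pf}.1), and let $e_{ij}$ be the monomials given by Claim~\ref{denom.pf}.2. By (\ref{denom.pf}.1),
$$
|\pi^*f(u,-q_j+\mu_j\zeta)|\lesssim\tprod_i|e_{ij}|\quad\text{for small real }(u,\zeta).
$$
Now $(*)$ and Lemma~\ref{prod.lem} show that $\pi^*f\in\cI_p(g)$. Thus (\ref{equiv.thm}.2) $\Leftrightarrow$ (\ref{equiv.thm}.4).

It remains to see that (\ref{end.pf}.1) needs to be checked only on $S$. By (\ref{res.pf}.1), it holds at $p$ iff $|\pi^*c|\lesssim|\pi^*R|$ near $p$ for every coefficient $c$ of $P$. Here $\pi^*R=\pm\prod(\lambda_i-\bar\lambda_j)$ is a monomial times a unit, and it vanishes only on $\bigcup E_k$. By $(*)$, the condition is that $\pi^*c$ vanishes to at least the same order as $\pi^*R$ along every $E_k$ through $p$. These orders are locally constant on $E_k$, hence constant on each connected component of $E_k\cap\pi^{-1}(0)$. So (\ref{equiv.thm}.4) $\Leftrightarrow$ (\ref{equiv.thm}.5). \qed
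\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
In view of Theorem~\ref{equiv.thm}, we only need to show that boundedness implies (\ref{main.thm}.1). The germs of $f,g$ are coprime at all points near the origin, so $f/g$ is unbounded near every zero of $g$. Thus $g$ is stable.

Suppose that $R\equiv0$. Then $g(x,\cdot)$ and $\bar g(x,\cdot)$ have a common root for every small real $x$, and it is real by (\ref{setup.say}.1). Since $|f|\lesssim|g|$ on $\RR^n_\loc$, it is also a root of $f_0(x,\cdot)$. Hence $\Res_w(g,f_0)\equiv0$, contrary to the coprimality of $f$ and $g$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{noeth.thm}; the size of $g$]\label{size.pf}
We use the coordinates $z_1,\dots,z_{n-1},w$. Write $g=A+iB$, where
$$
A=w^2-s^4-2s^3t,\qquad B=s^5(w+\rho_1),\qquad\rho_1=s^2+st-s^4.
$$
For real $z_1,z_2$ with a given small $s>0$, the ratio $\epsilon:=t/s$ takes exactly the values in $[0,s/4]$. The roots of $A$ are $\pm\rho$, where $\rho=s^2\sqrt{1+2\epsilon}$, and
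$$
\rho-\rho_1=s^4-\tfrac12t^2+O(s^5)\asymp s^4.
$$
Thus $0<\rho_1<\rho$, and both residues of $B/A$ are positive. So $\Im(B/A)<0$ for $w\in\HH$, and $g\neq0$ there. If $s=0$ then $g=w^2$. Hence (\ref{setup.say}.1) holds, and $g$ is stable by Lemma~\ref{cone.lem}.

By Paragraph~\ref{real.pf}, we may test boundedness on real points. Setting $z_3=\cdots=z_{n-1}=0$ therefore maps $\cA(g)$ onto the corresponding ring in 3 variables. So assume from now on that $n=3$.

For real $w$, choose the sign $\pm$ so that $\pm w\geq0$, and write
$$
w=s^2\bigl(\pm\sqrt{1+2\epsilon}+\eta\bigr).
$$
Then $|A|\asymp s^4|\eta|(1+|\eta|)$. For the sign $+$ we have $B\asymp s^7(1+|\eta|)$. For the sign $-$ we have $B=s^7\eta-s^5(\rho-\rho_1)$, whose first term is negligible compared to $A$. With $m_+:=3$ and $m_-:=5$, we obtain
\begin{equation*}
|g|\asymp s^4\bigl(|\eta|+s^{m_\pm}\bigr)\bigl(1+|\eta|\bigr).
\tag{\ref{size.pf}.1}
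\end{equation*}
\end{say}

\begin{say}[Proof of Theorem~\ref{noeth.thm}; end]\label{noeth.pf}
Regard $s,t,w$ as independent variables of degrees $1,1,2$. Then $A$ is homogeneous of degree 4, and the terms of $B$ have higher degree. If $F(s,t,w)$ is homogeneous of degree $\ell$, then $F=s^\ell F^\pm(\epsilon,\eta)$, where
$$
F^\pm(\epsilon,\eta):=F\bigl(1,\epsilon,\pm\sqrt{1+2\epsilon}+\eta\bigr).
$$
Let $\nu_\pm(F)$ be the minimum of $a+m_\pm b$ over the monomials $\epsilon^a\eta^b$ that occur in $F^\pm$. This is additive on products, and $\nu_\pm(A)=m_\pm$. Let $V(\ell,k)$ be the space of homogeneous $F$ of degree $\ell$ such that $\nu_\pm(F)\geq km_\pm$ for both signs.
\medskip

{\it Claim \ref{noeth.pf}.1.} Let $F\in\CC\{s,t,w\}$ have homogeneous parts $F_\ell$. If $F/g^k$ is bounded, then $F_\ell\in V(\ell,k)$ for $\ell\leq4k$.
\medskip

Substitute $\epsilon=s\kappa$ and $\eta=s^{m_\pm}\zeta$, where $0\leq\kappa\leq1/4$ and $0\leq\zeta\leq1$. By (\ref{size.pf}.1), $F=O(s^{k(4+m_\pm)})$. The monomial $\epsilon^a\eta^b$ of $F_\ell^\pm$ contributes $s^{\ell+a+m_\pm b}\kappa^a\zeta^b$, and different triples $(\ell,a,b)$ give different monomials. So $\ell+\nu_\pm(F_\ell)\geq k(4+m_\pm)$, proving the claim.
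\medskip

{\it Claim \ref{noeth.pf}.2.} $V(\ell,k)=0$ for $\ell<4k$, and $V(4k,k)=\CC\cdot A^k$.
\medskip

This is clear for $k=0$. Let $k\geq1$, $\ell\leq4k$ and $F\in V(\ell,k)$. We parametrize the cuspidal curve $(A=0)$ by setting $\epsilon=(r^2-1)/2$, and consider the rational function
$$
\phi(r):=\epsilon^{-\ell}F(1,\epsilon,r)=F\bigl(\epsilon^{-1},1,r\epsilon^{-2}\bigr).
$$
It is regular on ${\mathbb P}^1\setminus\{\pm1\}$, and the second expression shows that $\phi(r)=\phi(\infty)+O(r^{-2})$. Its order is $\geq3k-\ell\geq-k$ at $r=1$, and $\geq5k-\ell\geq k$ at $r=-1$. Therefore
$$
\phi=c\Bigl(\frac{r+1}{r-1}\Bigr)^k=c\Bigl(1+\frac{2k}{r}+\cdots\Bigr)
$$
for some $c\in\CC$, which forces $c=0$. Since $A$ is irreducible, it divides $F$. Now $F/A\in V(\ell-4,k-1)$, and the claim follows by induction.
\medskip

{\it Claim \ref{noeth.pf}.3.} $\dim V(4k+1,k)\geq2k+2$, and $F/g^k$ is bounded for every $F\in V(4k+1,k)$.
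\medskip

The homogeneous polynomials of degree $4k+1$ form a space of dimension $(2k+1)(2k+2)$. We impose $(m_++m_-)k(k+1)/2=4k(k+1)$ linear conditions, which leaves at least $2k+2$. Next, $F^\pm=\sum_{b\leq2k}c_b(\epsilon)\eta^b$, where $c_b=O(\epsilon^{m_\pm(k-b)})$ for $b\leq k$. As $0\leq\epsilon\leq s$ at real points,
$$
|F|\lesssim s^{4k+1}\bigl(|\eta|+s^{m_\pm}\bigr)^k\bigl(1+|\eta|\bigr)^k\lesssim|g|^k.
$$
This proves the claim.
\medskip

Let $\Gamma$ be the group of signed permutations of $z_1,z_2$, acting trivially on $w$. It fixes $g$ and preserves the real points, so it acts on $\cA(g)$. Its invariants in $\CC\{z_1,z_2,w\}$ are $\CC\{s,t,w\}$. If $\cA(g)$ were Noetherian, then so would be $\cA(g)^\Gamma$, by averaging.

Let $\ord$ be the valuation on the quotient field of $\CC\{s,t,w\}$ given by the lowest degree of a term. By Claims~\ref{noeth.pf}.1--2, every element of $\cA(g)^\Gamma$ is a constant plus an element of $\ord\geq1$. So $\cA(g)^\Gamma=\CC\oplus\fn$, where $\fn$ is the ideal $(\ord\geq1)$, and $\ord\geq2$ on $\fn^2$. For nonzero $F\in V(4k+1,k)$, the function $F/g^k$ lies in $\fn$ and has $\ord=1$. Thus $\dim\fn/\fn^2\geq2k+2$ for every $k$, and $\fn$ is not finitely generated. \qed
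\end{say}

\begin{rem}
Finite generation fails for globally stable polynomials too. Let $n=3$ and $g$ be as in Theorem~\ref{noeth.thm}. The origin is an isolated real zero of $g$, so $|g|\gtrsim|z|^{2L-1}$ on $\RR^3_\loc$ for some $L$, by the \L ojasiewicz inequality. Partial fractions give a rational function $\chi$, without poles on $\overline\HH\cup\{\infty\}$, such that $\chi(0)=0$ and $\Im\chi(x)=\delta x^{2L}/(1+x^{2L})$ on $\RR$. For small $\delta>0$ it maps $\HH$ into $\HH_\loc$. So the numerator $G$ of $g\bigl(\chi(z_1),\chi(z_2),\chi(z_3)\bigr)$ has no zeros on all of $\HH^3$.

Write $\chi=\chi_0+O(x^{2L})$ with $\chi_0\in\RR\{x\}$; here $\chi_0'(0)>0$. Then $|G|\asymp|g(\chi_0(z_1),\chi_0(z_2),\chi_0(z_3))|$ on $\RR^3_\loc$. By Paragraph~\ref{real.pf}, the algebras $\bigoplus_k\cI^\infty(G^k)$ and $\bigoplus_k\cI^\infty(g^k)$ are isomorphic.
\end{rem}

\begin{say}[Proof of Theorem~\ref{ball.thm}]\label{ball.pf}
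If $f/g$ is bounded on $U_\loc$, then every zero of $g$ on $\overline U_\loc$ is a zero of $f$. Coprime germs in 2 variables have an isolated common zero, so (\ref{ball.thm}.1) is necessary. Assume it from now on; in particular $g(0,y)\not\equiv0$.

Let $y+\lambda$ be a Puiseux factor of $g$. Then $\delta:=\varrho(x,-\lambda)>0$ for small $x\neq0$ and all determinations of $\lambda$. If $\lambda$ had a leading term $ax^\alpha$ with $\alpha<2$, then $\delta=\Im(ax^\alpha)+o(|x|^\alpha)$ would take negative values. So $\lambda=O(|x|^2)$. Write
$$
\lambda=q(x)+bx^\beta+\cdots,
$$
where $q\in\CC\{x\}$ and $bx^\beta$ is the first term with a fractional exponent. If there is none, put $q=\lambda$ and $b=0$. The function $\delta_0:=\varrho(x,-q(x))$ is real analytic, and, if $b\neq0$,
$$
\delta=\delta_0+\Im(bx^\beta)+o(|x|^\beta).
$$

Write $x=\xi+i\eta$. After rotating $x$, the quadratic part of $\delta_0$ is $(1-a)\xi^2+(1+a)\eta^2$ with $a\geq0$. So $\partial\delta_0/\partial\eta=0$ defines a curve $\eta=\gamma(\xi)=O(\xi^2)$, and
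$$
\delta_0=c(\xi)+h(\xi,\eta)\bigl(\eta-\gamma(\xi)\bigr)^2,\qquad h(0,0)>0.
$$
Let $m\geq2$ be the order of $c$. If $b=0$, then $c=\delta$ on this curve, so $m$ is finite. If $b\neq0$, then the values of $\delta$ on the curve are
$$
c(\xi)+|\xi|^\beta\bigl(\Im(be^{\pi il\beta})+o(1)\bigr),
$$
with $l$ any even integer for $\xi>0$ and any odd integer for $\xi<0$. Since $e^{\pi i\beta}$ is a non-real root of unity, the numbers $\Im(be^{\pi il\beta})$ have mean 0 and are not all 0. One of them is negative, hence $m<\beta$.

In both cases, $\delta=c_0\xi^m+o(\xi^m)$ on the curve, with $c_0\neq0$. So $m$ is even and $c_0>0$. Then $\delta_0\gtrsim\xi^m+(\eta-\gamma)^2\gtrsim|x|^m$, and also $\delta\gtrsim|x|^m$. The exponent is optimal, and $\lambda=q+O(|x|^m)$. This establishes the description of the Puiseux factors given before Theorem~\ref{ball.thm}.

For $(x,y)\in U_\loc$ we now have
$$
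|y+\lambda_j|\gtrsim\varrho(x,-\lambda_j)-\varrho(x,y)\gtrsim|x|^{m_j}.
$$
Thus $|y+q_j|+|x|^{m_j}\lesssim|y+\lambda_j|$, and (\ref{ball.thm}.2) implies boundedness.

Conversely, let $f/g$ be bounded. Let $e_{ij}$ be the power of $x$ that generates $(q_i-q_j,x^{m_i},x^{m_j})$. Fix $j$, and let $x\to0$ along the curve constructed above for $\lambda_j$. Then
$$
\varrho\bigl(x,-q_j+\zeta x^{m_j}\bigr)=\xi^{m_j}\bigl(c_0-\Im\zeta+o(1)\bigr).
$$
If $\Im\zeta>c_0$, these points lie in $U$, so $|f|\lesssim|g|\lesssim\prod_i|e_{ij}|$ at them. The Taylor coefficients in $x$ of $f(x,-q_j+\zeta x^{m_j})$ are polynomials in $\zeta$. Hence this series is divisible by $\prod_ie_{ij}$ for all $\zeta$, a conclusion that is unaffected by the rotation. Lemma~\ref{prod.lem} gives (\ref{ball.thm}.2). \qed
\end{say}

\begin{rem}\label{nball.rem}
The proof that (\ref{equiv.thm}.2--5) are equivalent used only (\ref{setup.say}.1) and $R\not\equiv0$. So it also covers the $n$-ball, in the model $U=\{(x,w)\in\CC^{n-1}\times\CC:\Im w>|x|^2\}$. Let $g$ be a Weierstrass polynomial in $w$ without zeros on $U_\loc$. View $x$ as $2n-2$ real variables, and put $g^\sharp(x,w):=g(x,w+i|x|^2)$, and similarly for $f$. Then $g^\sharp$ satisfies (\ref{setup.say}.1). Its resultant $R$ is not identically zero, since $|x|^2$ is nowhere the imaginary part of a holomorphic function. By Weierstrass division and the maximum principle in $w$, the quotient $f/g$ is bounded on $U_\loc$ iff $|f^\sharp|\lesssim|g^\sharp|$ at real points. That is, iff $f^\sharp\in\cI(g^\sharp)$.
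\end{rem}

\end{document}
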